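\documentclass[12pt]{iopart}
\usepackage{iopams}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Majority-vote model on pseudorandom graphs]{Asymptotically exact solution of the isotropic majority-vote model on random and pseudorandom graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stationary state of the isotropic majority-vote (MV) model is known on rings and on complete graphs. We show that no other connected graph admits detailed balance. Nevertheless, the complete-graph solution extends to all pseudorandom graphs of large degree $k$, including typical Erd\H{o}s--R\'enyi and random regular graphs. We derive an explicit distribution of magnetization, in which $|M|$ is replaced by its Gaussian smoothing. It is asymptotically exact in total variation for $k\geq N^{3/5+\delta}$, also at the critical point, and it gives the correct large deviations whenever $k\to\infty$. This proves the mean-field formula for the critical noise at large degree and yields the critical fluctuations of the mean-field Ising model. At fixed noise $q<1/2$, we obtain the distribution of entire spin configurations as soon as $k$ exceeds a multiple of $\ln N$.
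\end{abstract}

\section{Introduction}

The isotropic majority-vote (MV) model \cite{Oliveira} is a standard example of a spin system that orders without having a Hamiltonian. Much of the interest in it comes from the hypothesis that such systems, if they have up-down symmetry, share the critical behavior of the Ising model \cite{Grinstein}. On networks this has been examined by simulations and by mean-field approximations \cite{Pereira,Chen,Huang}. An exact result was obtained by Fronczak and Fronczak \cite{Fronczak}. They found that on the complete graph the model obeys detailed balance, and that a configuration $\Omega$ with magnetization $M$ has probability proportional to $\sqrt{(1-q)/q}^{\,|M|}$, where $q$ is the noise parameter. The complete graph, however, cannot test the hypothesis. Its transition lies at $q=1/2$, where the spins do not interact.

Here we extend this solution to graphs on which the model is irreversible. We consider any fixed graph with $N$ nodes, edge density $p$ and degree about $k=p(N-1)$ that satisfies the pseudorandomness conditions (\ref{pseudo}) below. We show that, for $q\leq1/2$ bounded away from zero, the stationary distribution of magnetization is approximated by
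\begin{equation}\label{Pi}
\Pi(M)\propto\binom{N}{\frac{N+M}{2}}\sqrt{\frac{1-q}{q}}^{\;U(M)},\qquad
U(M)=\int\frac{d\xi}{\sqrt{2\pi}}\,e^{-\xi^2/2}\,|M+\ell\xi|,
\end{equation}
where $\ell^2=(N-1)(1-p)/p$. The complete graph is the case $\ell=0$. The main results are three error bounds. Eq.~(\ref{resTV}) bounds the total variation error of $\Pi$, uniformly across the phase transition. Eq.~(\ref{resLD}) bounds the error of $\ln\Pi$, however slowly $k$ grows. Eq.~(\ref{resConf}) shows that the formula of Ref.~\cite{Fronczak} describes entire configurations once $k(1-2q)^2$ exceeds a multiple of $\ln N$. From these bounds we derive the critical behavior. We also determine all graphs on which detailed balance holds.

\section{The majority-vote model and earlier results}

Let $A$ be the adjacency matrix of a simple graph with degrees $k_i$, and let $\Omega=(\sigma_1,\dots,\sigma_N)$, $\sigma_i=\pm1$. We write $N_\pm$ for the numbers of positive and negative spins, so that $M=N_+-N_-$. Spin $i$ flips at the rate
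\begin{equation}\label{rate}
w_i=\tfrac12(1-\theta\sigma_iS_i),\qquad S_i=\mathrm{sgn}\,m_i,\qquad m_i=\sum_jA_{ij}\sigma_j,
\end{equation}
where $\theta=1-2q$ and $\mathrm{sgn}\,0=0$. We also put $J=\ln\sqrt{(1-q)/q}=\mathrm{artanh}\,\theta$.

For $0<q<1$ the stationary distribution $P(\Omega)$ is unique, and hence invariant under $\Omega\to-\Omega$. Averages over it are denoted by $\langle\cdot\rangle$, and $P(M)$ is the probability of magnetization $M$. Let $\partial_iF=\frac12(F|_{\sigma_i=1}-F|_{\sigma_i=-1})$. A flip of spin $i$ changes $F$ by $-2\sigma_i\partial_iF$, so the balance equation reads
\begin{equation}\label{balance}
\langle LF\rangle=0\quad\mbox{for all }F,\qquad L=\sum_i(\theta S_i-\sigma_i)\partial_i.
\end{equation}

On a ring, the solution of Eq.~(\ref{balance}) is the Gibbs distribution of the Ising chain \cite{Tome}. On the complete graph it is \cite{Fronczak}
\begin{equation}\label{Pc}
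P_c(\Omega)\propto e^{J|M|}.
\end{equation}
For random regular graphs, Chen \emph{et al.} \cite{Chen} predicted the critical noise
\begin{equation}\label{qc}
q_c\simeq\frac12-\sqrt{\frac{\pi}{8k}},
\end{equation}
and obtained an approximate distribution of magnetization from a Fokker--Planck equation. This is the closest precursor of Eq.~(\ref{Pi}). Their theory, like its quenched version \cite{Huang}, assumes that the neighbors of a node are independent, and it comes with no error estimate. Rigorous results on variants of the model concern other regimes, such as a fixed torus at vanishing noise \cite{Balister} and infinite trees at small noise \cite{Ding}.

Much more is known for the Ising model. Its fluctuations have been determined on random graphs \cite{Kabluchko,Prodromidis} and on nearly regular graphs with a spectral gap and $k\gg\sqrt N\ln N$ \cite{Deb}. These works start from the Gibbs weights, which are not available here. We are not aware of an analogous theorem for the MV model.

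In the next section we derive recurrence relations for $P(M)$ and close them with a controlled error. We borrow several general techniques. Counting dissenting nodes with a spectral bound is familiar from noiseless majority dynamics \cite{Mossel}. Obtaining concentration from a stationarity identity is the idea of Stein's method \cite{Chatterjee}, and Eq.~(\ref{hardy}) is a discrete Hardy inequality, cf.~\cite{Miclo}.

\section{Majority-vote model on pseudorandom graphs}

\subsection{The class of graphs}

Given $0<p\leq1$, put $k=p(N-1)$ and $v=k(1-p)$, so that $\ell=\sqrt v/p\leq N/\sqrt k$. Let $B_{ij}=A_{ij}-p$ for $i\neq j$, and $B_{ii}=0$. We assume that $k\geq3$, and call the graph pseudorandom, with constant $K$, if
\begin{equation}\label{pseudo}
\|B\|\leq K\sqrt v,\qquad |k_i-k|\leq v/10\quad\mbox{for all }i.
\end{equation}
Here $\|\cdot\|$ is the spectral norm of a matrix, or the Euclidean norm of a vector. The symbol $\|\cdot\|_1$ will denote the sum of absolute values.

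The complete graph satisfies (\ref{pseudo}) with $p=1$. So does every regular graph with $p\leq1/2$ whose eigenvalues, apart from the largest one, are $O(\sqrt k)$ in modulus. This covers Paley graphs, non-bipartite Ramanujan graphs and, with probability tending to one, random regular graphs of any degree up to $N/2$ \cite{Cook,Tikhomirov}. Erd\H{o}s--R\'enyi graphs with $v/\ln N\to\infty$ also satisfy (\ref{pseudo}) with probability tending to one. The first condition is Theorem 5.2 of \cite{Lei}, applied to the graph or its complement, and the second follows from Bernstein's inequality.

Until Sect.~\ref{DB} we fix $q_0>0$ and take $q_0\leq q<1/2$, so that $\theta\leq J\leq C\theta$. (At $q=1/2$, $P$ is uniform and $P(M)=\Pi(M)$.) The positive constants $C$ and $c$, and those implied by $O(\cdot)$, depend only on $K$ and $q_0$ and may change from line to line. For $\ell>0$, the function $U$ satisfies
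\begin{equation}\label{U}
U'(M)=g(M)\equiv2\Phi(M/\ell)-1,\qquad 0\leq U(M)-|M|\leq\ell e^{-M^2/2\ell^2},
\end{equation}
where $\Phi$ is the standard normal distribution function.

\subsection{Recurrence relations in the stationary regime}

Let $s_\pm(M)$ be the mean of $S_i$ over the nodes with $\sigma_i=\pm1$, averaged over $P$ at given $M$. Let $f(M)=P(M)/\binom{N}{N_+}$. The magnetization changes in steps of two, so the stationary probability flows between $M$ and $M+2$ must cancel. This gives, on any graph,
\begin{equation}\label{rec}
f(M+2)\,[1-\theta s_+(M+2)]=f(M)\,[1+\theta s_-(M)].
\end{equation}

We first use Eq.~(\ref{rec}) to compare $P$ with $P_c$. With $y=B\Omega$ we have
\begin{equation}\label{mi}
m_i=p(M-\sigma_i)+y_i,\qquad\|y\|^2\leq K^2vN.
\end{equation}
Take $M\geq0$, and consider either the negative spins at magnetization $M$ or the positive spins at $M+2$. In both groups $S_i\neq1$ requires $y_i\leq-p(M+1)$. By Eq.~(\ref{mi}), this happens for at most $NK^2\ell^2/(M+1)^2$ nodes.

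The group has at least $N/4$ members, unless it consists of negative spins and $M>N/2$. In that case write $y=B\one-2B\one_-$, where $\one$ is the vector of ones and $\one_-$ is the indicator of the negative spins. Since $|(B\one)_i|\leq p(M+1)/5$, a node with $S_i\neq1$ has $|(B\one_-)_i|\geq\frac25p(M+1)$. There are at most $7N_-K^2\ell^2/(M+1)^2$ such nodes.

Thus, in all cases, $1-s_-(M)$ and $1-s_+(M+2)$ are at most $14K^2\ell^2/(M+1)^2$, and
\begin{equation}\label{rec1}
0\leq2J-\ln\frac{f(M+2)}{f(M)}\leq C\theta\min\Big\{1,\frac{\ell^2}{(M+1)^2}\Big\}.
\end{equation}
The right hand side sums to at most $C\theta\ell$. If the logarithm of the ratio of two probability distributions varies by at most some amount, its modulus is bounded by the same amount. Using also the symmetry $M\to-M$ and Eq.~(\ref{U}), we get
\begin{equation}\label{crude}
\Big|\ln\frac{P(M)}{P_c(M)}\Big|\leq C\theta\ell,\qquad\Big|\ln\frac{P(M)}{\Pi(M)}\Big|\leq C\theta\ell.
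\end{equation}
For $\ell=0$ this is the exact result of Ref.~\cite{Fronczak}.

Near the critical point we need a finer relation. Let $v\geq1$, and define
\begin{equation}\label{Delta}
Y_i=\frac{y_i}{\sqrt v},\qquad\Delta(\Omega)=\sup_z\Big|\frac1N\#\{i:Y_i\leq z\}-\Phi(z)\Big|.
\end{equation}
Since $S_i=\mathrm{sgn}[Y_i+(M-\sigma_i)/\ell]$, the mean $\bar S=N^{-1}\sum_iS_i$ differs from $g(M)$ by at most $2\Delta+C/\ell$. For $M\geq0$ put $\rho(M)=[1-\theta s_+(M)]P(M)/\Pi(M)$. Eq.~(\ref{rec}) becomes
\begin{equation}\label{rho}
\ln\frac{\rho(M+2)}{\rho(M)}=\ln\frac{1+\theta s_-(M)}{1-\theta s_+(M)}-J[U(M+2)-U(M)].
\end{equation}
Now $s_+(M)+s_-(M)=2\langle\bar S|M\rangle+O(M/N)$ and $U(M+2)-U(M)=2g(M)+O(1/\ell)$. Expanding in $\theta$ and using $\ell\geq\sqrt v$, we obtain
\begin{equation}\label{rec2}
\Big|\ln\frac{\rho(M+2)}{\rho(M)}\Big|\leq C\theta\Big[\langle\Delta|M\rangle+\frac MN+\theta+\frac1{\sqrt v}\Big].
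\end{equation}

\subsection{Distribution of local magnetizations}

We now show that $\Delta$ is small, although the spins are not independent. We still assume $v\geq1$. Let $\varphi(u)=N^{-1}\sum_ie^{\iu uY_i}$. Esseen's inequality (\cite{Feller}, Sect.~XVI.3) states that, for any $u_0>0$,
\begin{equation}\label{esseen}
\Delta\leq\frac2\pi\int_0^{u_0}\big|\varphi(u)-e^{-u^2/2}\big|\frac{du}u+\frac C{u_0}.
\end{equation}
Take $0<u\leq\eta\sqrt v$, where the constant $\eta\leq1/2$ will be fixed below. The matrix $a=B/\sqrt v$ satisfies $\|a\|\leq K$, $|ua_{ij}|\leq1/2$ and
\begin{equation}\label{rows}
\sum_ja_{ij}^2=1+(1-2p)\frac{k_i-k}v\in[0.9,1.1],\qquad\sum_j|a_{ij}|\leq3\sqrt v.
\end{equation}
For $0\leq\tau\leq1$ introduce
\begin{equation}\label{Z}
\psi_i=\prod_j\big[\cos(ua_{ij})+\iu\tau\sigma_j\sin(ua_{ij})\big],\qquad Z_\tau=\frac1N\sum_i\psi_i.
\end{equation}
Then $Z_1=\varphi(u)$, while $Z_0$ does not depend on the spins.

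At $\tau=0$ we have $\ln\psi_i=-\frac12u^2\sum_ja_{ij}^2+O(u^4/v)$ and $\psi_i\leq e^{-0.45u^2}$. Moreover, $N^{-1}\sum_i|k_i-k|\leq\|B\|$. Hence
\begin{equation}\label{Z0}
0<Z_0\leq e^{-0.45u^2},\qquad\big|Z_0-e^{-u^2/2}\big|\leq Cv^{-1/2}u^2e^{-u^2/3}.
\end{equation}
For general $\tau$, the identity $|\psi_i|^2=\prod_j[1-(1-\tau^2)\sin^2(ua_{ij})]$ gives
\begin{equation}\label{h}
|\psi_i|\leq h(\tau)\equiv e^{-(1-\tau)u^2/3},\qquad\int_0^\tau h^n\,d\tau'\leq\frac{Ch(\tau)^n}{1+u^2}\quad(n=1,2).
\end{equation}

The advantage of $Z_\tau$ is that $\sum_j\sigma_j\partial_jZ_\tau=\tau\partial_\tau Z_\tau$. Furthermore,
\begin{equation}\label{chi}
\partial_j\psi_i=\tau\psi_i\chi_{\sigma_j}(ua_{ij}),\qquad\chi_\pm(x)=\frac{\iu\sin x}{\cos x\pm\iu\tau\sin x}=\iu x+O(x^2).
\end{equation}
Since $|\sum_{ij}\psi_ia_{ij}S_j|\leq KNh$, it follows that
\begin{equation}\label{drift}
|LZ_\tau+\tau\partial_\tau Z_\tau|=\theta\Big|\sum_jS_j\partial_jZ_\tau\Big|\leq C\tau\theta(u+u^2)h.
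\end{equation}

Off the diagonal, $a_{ij}$ takes only the two values $(1-p)/\sqrt v$ and $-p/\sqrt v$. Therefore $\chi_\pm(ua_{ij})=\alpha_\pm a_{ij}+\beta_\pm(1-\delta_{ij})$, where $\alpha_\pm=O(u)$ and
\begin{equation}
\beta_\pm=p\,\chi_\pm\Big(\frac{u(1-p)}{\sqrt v}\Big)+(1-p)\,\chi_\pm\Big(\frac{-up}{\sqrt v}\Big)=O(u^2/N),
\end{equation}
because the linear terms cancel. Thus $\partial_jZ_\tau=\tau[N^{-1}(\alpha_\pm a\psi-\beta_\pm\psi)_j+\beta_\pm Z_\tau]$, with the sign of $\sigma_j$. This gives the first of the following bounds, and Eqs.~(\ref{rows}) and (\ref{chi}) give the second:
\begin{equation}\label{grad}
\sum_j|\partial_jZ_\tau|^2\leq\frac{C\tau^2}N\big(u^2h^2+u^4|Z_\tau|^2\big),\qquad|\partial_jZ_\tau|\leq\frac{Cu\sqrt v}N.
\end{equation}

Let $X=Z_\tau-Z_0$ and $V(\tau)=\langle|X|^2\rangle$. We apply the balance equation to $|X|^2$, for which $L|X|^2=2\,\mathrm{Re}(X^*LX)+4\sum_jw_j|\partial_jX|^2$. Eqs.~(\ref{drift}) and (\ref{grad}), together with $u^2Z_0^2\leq Ch^2$, yield
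\begin{equation}\label{ode}
V'\leq C\theta(u+u^2)h\sqrt V+\frac CN\big(u^2h^2+u^4V\big),\qquad V(0)=0.
\end{equation}
Let $Q=\max_\tau\sqrt V/h$. Integrating Eq.~(\ref{ode}) up to the point where this maximum is attained, we get
\begin{equation}
Q^2\leq\frac C{1+u^2}\Big[\theta(u+u^2)Q+\frac{u^2+u^4Q^2}N\Big].
\end{equation}
Since $u^2/N\leq\eta^2$, we can fix $\eta$ so small that the last term is at most $Q^2/2$. Then $Q\leq C(\theta+N^{-1/2})\min\{u,1\}$. As $h(1)=1$, the same bound holds for $\langle|\varphi-Z_0|\rangle$. Eq.~(\ref{esseen}) with $u_0=\eta\sqrt v$ and Eq.~(\ref{Z0}) now give
\begin{equation}\label{meanDelta}
\langle\Delta\rangle\leq C\big[(\theta+N^{-1/2})\ln N+v^{-1/2}\big].
\end{equation}

We also need a bound for improbable values of $M$. Put $\kappa=N/(u\sqrt v)$ and $X_\omega=\mathrm{Re}(\omega X)$, where $\omega\in\{\pm1,\pm\iu\}$. By Eq.~(\ref{grad}), $\kappa|\partial_jX_\omega|\leq C$, so that
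\begin{equation}
Le^{\kappa X_\omega}\leq e^{\kappa X_\omega}\Big[\kappa LX_\omega+C\kappa^2\sum_j|\partial_jX_\omega|^2\Big].
\end{equation}
The balance equation and the bound $|Z_\tau|\leq h$ then imply
\begin{equation}
\partial_\tau\ln\langle e^{\kappa X_\omega}\rangle\leq C\kappa\theta(u+u^2)h+C\kappa^2(u^2+u^4)h^2/N.
\end{equation}
We integrate over $\tau$ with the help of Eq.~(\ref{h}) and sum over $\omega$. The result is
\begin{equation}
\big\langle e^{\kappa|\varphi-Z_0|/\sqrt2}\big\rangle\leq4\exp\big[C\kappa u(\theta+v^{-1/2})\big].
\end{equation}
Conditioning on $M$ costs at most a factor $1/P(M)$. Jensen's inequality therefore bounds the conditional mean of $|\varphi-Z_0|$ by $Cu\epsilon$, with $\epsilon$ defined below. Taking $u_0=\eta/\sqrt\epsilon\leq\eta\sqrt v$ in Eq.~(\ref{esseen}), we arrive at
\begin{equation}\label{condDelta}
\langle\Delta|M\rangle\leq C\sqrt\epsilon,\qquad\epsilon=\theta+\frac1{\sqrt v}+\frac{\sqrt v}N\ln\frac4{P(M)}.
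\end{equation}

\subsection{Probability of a configuration}

In this subsection $v$ is arbitrary and $k\theta^2\geq C_1\ln N$, where $C_1=C_1(K,q_0)$ is sufficiently large. Let $\mu(\Omega)\propto\cosh(JM)$. This is the equal mixture of the two distributions of independent spins with means $\pm\theta$. Hoeffding's inequality gives $\mu(|M|<\theta N/2)\leq e^{-\theta^2N/8}$. Since $P_c\propto\mu/(1+e^{-2J|M|})$, we have $P_c\leq2\mu$ and $\|P_c-\mu\|_1\leq Ce^{-\theta^2N/8}$. Also, $\theta\ell\leq\theta^2N/\sqrt{C_1}$, so that by Eq.~(\ref{crude})
\begin{equation}\label{middle}
P(|M|<\theta N/2)\leq2e^{-\theta^2N/10}.
\end{equation}

Let us follow the stationary process for $0\leq t\leq3\ln N$. We realize it by updating each node at rate one, and setting its spin to $+1$ if a fresh uniform random number is below $(1+\theta S_i)/2$. We use three events, each of which fails with probability $O(1/N)$.

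The first event is that $|M|\geq\theta N/2$ at all times, in which case the sign of $M$ does not change. After every update the configuration has distribution $P$, independently of the update times. Hence the failure probability is at most $1+3N\ln N$ times the bound (\ref{middle}).

The second event concerns the martingale $\mathcal M(t)=y(t)-y(0)-\int_0^t(\theta BS-y)\,ds$. It is that $n(t)=\int_0^te^{s-t}d\mathcal M(s)$ satisfies $|n_i(t)|\leq\theta k/10$ for all $i$ and $t$. A martingale starting at zero, with jumps at most $b$ and predictable quadratic variation at most $V_0$, reaches modulus $x$ with probability at most $2\exp[-x^2/(2V_0+2bx)]$ (\cite{Geer}, Lemma 2.1). For an integer $r$ we apply this to $\int_0^te^{s-r}d\mathcal M_i$, $t\leq r$, for which $b=2$ and $V_0=3k$. On $[r-1,r]$, $|n_i|$ is at most $e$ times the modulus of this martingale. The failure probability is thus at most $CNe^{-ck\theta^2}\ln N$.

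The third event is that every node is updated after time $\ln N$. It fails with probability at most $Ne^{-2\ln N}$.

Suppose that all three events occur and that $M>0$, the other sign being symmetric. The vector $\zeta=y-n-\theta B\one$ obeys
\begin{equation}\label{zeta}
\dot\zeta=-\zeta-\theta B(\one-S),\qquad\|\zeta(0)\|\leq2K\sqrt{kN}.
\end{equation}
By Eqs.~(\ref{pseudo}) and (\ref{mi}), $m_i\geq\theta k/2-1-\theta k/5+\zeta_i\geq\theta k/4+\zeta_i$. Hence $|1-S_i|\leq8|\zeta_i|/(\theta k)$, and the last term in the equation for $\dot\zeta$ has norm at most $8K\|\zeta\|/\sqrt k\leq\|\zeta\|/2$. It follows that $\|\zeta(t)\|\leq2K\sqrt{kN}e^{-t/2}$, which is less than $\theta k/4$ for $t\geq\ln N$. From that time on, all $S_i$ equal the sign of the initial magnetization.

Now build an auxiliary configuration by applying the update rule to the last random number of each node, with $S_i$ replaced by this sign. (We use a fair coin if initially $M=0$, and an extra random number for a node that was never updated.) The sign is symmetric and independent of the random numbers, so the auxiliary configuration has distribution $\mu$. On the three events it coincides with the final configuration, which has distribution $P$. In conclusion,
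\begin{equation}\label{resConf}
\boxed{\;\sum_\Omega|P(\Omega)-P_c(\Omega)|\leq\frac CN\qquad\mbox{if}\quad k(1-2q)^2\geq C_1\ln N.\;}
\end{equation}

\subsection{Probability of a given magnetization}

To pass from the increments of $\rho$ to $\rho$ itself, we need the width of $\Pi$. Assume $v\geq1$, so that $\ell\geq1$. We have $\ln[\Pi(M+2)/\Pi(M)]=D(M+1)$, where
\begin{equation}\label{D}
D=JG-T,\qquad G(x)=U(x+1)-U(x-1),\qquad T(x)=2\,\mathrm{artanh}\frac x{N+1}.
\end{equation}
For $x>0$, $T$ is convex and $0<G\leq2\min\{x/\ell,1\}$. The function
\begin{equation}
-G''(x)=\sqrt{8/\pi}\;\ell^{-1}e^{-(x^2+1)/2\ell^2}\sinh(x/\ell^2)
\end{equation}
is positive, and at least $cx/\ell^3$ for $x\leq\ell$. Thus $D$ is concave, and $G-xG'=-\int_0^xtG''dt\geq c\min\{x/\ell,1\}^3$. The ratio $H=JG/T$ therefore obeys
\begin{equation}\label{H}
-(\ln H)'\geq\frac1x-\frac{G'}G\geq c\min\Big\{\frac x{\ell^2},\frac1x\Big\}.
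\end{equation}

Let $x_*$ be the point at which $H=1$, with $x_*=0$ if $H<1$ throughout. Put $W=N^{1/2}p^{-1/4}$, and suppose that $x\geq W$ and $|x-x_*|\geq W$. Integrating Eq.~(\ref{H}) over a distance $W/2$ from $x$ towards $x_*$ gives $|H(x)-1|\geq cW\min\{x/\ell^2,1/x\}$. Since $T\geq x/N$, $W^2\geq N$ and $W^4\geq N\ell^2$, we find
\begin{equation}
|D(x)|=T|H-1|\geq c\,\frac WN\min\Big\{\frac{W^2}{\ell^2},1\Big\}\geq\frac cW.
\end{equation}
So, for $M\geq0$, $\Pi$ decreases on both sides of a mode $M_*$, and in all but $O(W)$ steps it does so by at least a factor $e^{-c/W}$. The total weight of any $M$ and of all points beyond it, as seen from $M_*$, is therefore at most $CW\Pi(M)$. Writing $\rho(M)-\rho(M_*)$ as a sum of increments and exchanging the sums, we get
\begin{equation}\label{hardy}
\sum_{M\geq0}\Pi(M)|\rho(M)-\rho(M_*)|\leq CW\!\!\sum_{0\leq M<N}\!\!\Pi(M)|\rho(M+2)-\rho(M)|.
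\end{equation}

The logarithm in Eq.~(\ref{rho}) is bounded, and $|\rho\Pi-P|\leq\theta P$. Hence each term of the last sum is at most $CP(M)$ times the right hand side of Eq.~(\ref{rec2}). The balance equation for $M^2$ gives $\langle M^2\rangle\leq\theta N\langle|M|\rangle+2N$, and so $\langle|M|\rangle\leq\theta N+\sqrt{2N}$. Normalization implies $\|P-\Pi\|_1\leq2\|P-\rho(M_*)\Pi\|_1$, where the norms now refer to distributions of $M$. Together with symmetry and Eq.~(\ref{meanDelta}), these facts yield
\begin{equation}\label{TV1}
\|P-\Pi\|_1\leq CW\theta\big[(\theta+N^{-1/2})\ln N+v^{-1/2}\big].
\end{equation}

We now drop the assumption $v\geq1$ and consider all cases. First let $k\theta^2<C_1\ln N$. If $p\leq1/2$ or $v\geq\sqrt N$, Eq.~(\ref{TV1}) applies and gives the bound $Cp^{-3/4}v^{-1/2}\ln^2N$. Otherwise $\theta\ell\leq CN^{-1/4}\sqrt{\ln N}$, and we use Eq.~(\ref{crude}).

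Next let $k\theta^2\geq C_1\ln N$. We have $\Pi\propto P_ce^{J(U-|M|)}$. By Eq.~(\ref{U}), the exponent is at most $CNe^{-k\theta^2/8}$ for $|M|\geq\theta N/2$, and at most $J\ell$ everywhere. The values $|M|<\theta N/2$ have $P_c$-probability at most $2e^{-\theta^2N/8}$. Thus $\|\Pi-P_c\|_1\leq C/N$, and we use Eq.~(\ref{resConf}).

Collecting the cases, we obtain for every pseudorandom graph and all $q_0\leq q\leq1/2$
\begin{equation}\label{resTV}
\boxed{\;\sum_M|P(M)-\Pi(M)|\leq C\ln^2N\,\Big[\Big(\frac{N^3}{k^5}\Big)^{1/4}+N^{-1/4}\Big].\;}
\end{equation}
The right hand side tends to zero if $k\geq N^{3/5+\delta}$ for some fixed $\delta>0$.

For smaller degrees, $\Pi$ remains correct on the logarithmic scale. Let $p\leq1/2$ and $R=k^{1/12}$. If $\theta\sqrt k\geq R$, Eq.~(\ref{crude}) already gives $|\ln(P/\Pi)|\leq CN\theta^2/R$, so suppose that $\theta\sqrt k<R$. The bounds $\binom N{N_+}\geq2^Ne^{-M^2/N}/(N+1)$ and $\sum_\Omega e^{J|M|}\leq2^{N+1}e^{NJ^2/2}$, together with Eq.~(\ref{crude}), show that for $0\leq M\leq R\ell$
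\begin{equation}
\ln\frac4{P(M)}\leq C\Big(\frac{R^2N}k+\ln N\Big)\leq\frac{CR^2N}k.
\end{equation}
In the last step we used $(\ln N)/N\leq(\ln k)/k$. Hence $\epsilon\leq CR^{-4}$ in Eq.~(\ref{condDelta}), and each increment in Eq.~(\ref{rec2}) is at most $C\theta R^{-2}$. Since $\ln(P/\Pi)=\ln\rho+O(\theta)$ and $\ell\geq R$, the function $\ln(P/\Pi)$ varies by at most $C\theta\ell/R$ up to the first point beyond $R\ell$. From there on, Eqs.~(\ref{U}) and (\ref{rec1}) give the same bound on its variation. As $\theta\ell\leq N(\theta^2+1/k)$, we conclude that for $p\leq1/2$ and all $q_0\leq q\leq1/2$
\begin{equation}\label{resLD}
\boxed{\;\max_M\Big|\ln\frac{P(M)}{\Pi(M)}\Big|\leq\frac{CN}{k^{1/12}}\Big[(1-2q)^2+\frac1k\Big].\;}
\end{equation}

\subsection{Comparison with mean-field predictions}

Consider any sequence of pseudorandom graphs with fixed $K$, $k\to\infty$ and $p\to0$. Let $\theta\sqrt{2k/\pi}\to\gamma\in(0,\infty)$. Summing the increments (\ref{D}) and applying Eq.~(\ref{resLD}), we find, uniformly for bounded $x=M/\ell$,
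\begin{equation}
\frac kN\ln\frac{P(M)}{P(M_0)}=\Gamma(x)+o(1),\qquad\Gamma(x)=\gamma\int_0^x(x-t)e^{-t^2/2}dt-\frac{x^2}2,
\end{equation}
where $M_0=0$ or $1$ according to the parity of $N$. For large $x$ we have $D\leq-1/\sqrt k$, so the tail of $\Pi$ is geometric and, by Eq.~(\ref{resLD}), the tail of $P$ is negligible. Since $N/k\to\infty$, the order parameter $\sqrt k\,|M|/N$ converges in probability to the unique maximizer $x_\gamma$ of $\Gamma$ on $[0,\infty)$. This is the largest root of
\begin{equation}
x=\gamma\int_0^xe^{-t^2/2}dt.
\end{equation}
It vanishes for $\gamma\leq1$ and is positive for $\gamma>1$, with $x_\gamma\simeq\sqrt{6(\gamma-1)}$ near the threshold. This proves Eq.~(\ref{qc}) to leading order in $1/\sqrt k$, and shows that the order parameter has the Ising exponent $1/2$.

Next assume also that $k\geq N^{3/5+\delta}$, and let $\theta\sqrt{2k/\pi}=1+\lambda\sqrt p$ with $\lambda$ fixed. Then $J=\sqrt{\pi/2}\,(\ell/N)[1+(\lambda+o(1))\sqrt p]$. Expanding Eq.~(\ref{D}) to third order gives $\frac W2D(Wx)\to\lambda x-x^3/6$, uniformly for bounded $x$. The concavity of $D$ controls the tails. By Eq.~(\ref{resTV}), $M/W$ converges in distribution to a variable with density proportional to
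\begin{equation}\label{quartic}
\exp\Big(\frac{\lambda x^2}2-\frac{x^4}{24}\Big).
\end{equation}
Up to the scale of $x$, this is the critical law of the Curie--Weiss model \cite{Ellis}. The critical magnetization per spin is of order $(Nk)^{-1/4}$, and the critical window has relative width $\sqrt{k/N}$. In this regime the hypothesis of Ref.~\cite{Grinstein} is thus confirmed for the distribution of the order parameter.

Finally, let $p\in(0,1]$ be fixed and $\theta\sqrt N\to\gamma$. By Eq.~(\ref{resTV}) and the central limit theorem for the binomial factor, $M/\sqrt N$ has a limiting density proportional to
\begin{equation}
\exp\Big[-\frac{x^2}2+\gamma\int\frac{d\xi}{\sqrt{2\pi}}\,e^{-\xi^2/2}\Big|x+\xi\sqrt{\frac{1-p}p}\Big|\Big].
\end{equation}
The cusp of the complete-graph solution is therefore rounded at every $p<1$.

\subsection{Detailed balance condition}\label{DB}

It remains to see where the model is reversible. Take any connected graph with $N\geq2$, and any $q\in(0,1)$ other than $1/2$. By Eq.~(\ref{rate}), detailed balance is equivalent to $\partial_i\ln P=JS_i$ for all $i$. It therefore requires
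\begin{equation}\label{curl}
\partial_jS_i=\partial_iS_j\qquad\mbox{for all neighbors }i,j.
\end{equation}

Let $r=m_i-\sigma_j$ be the sum of the other $k_i-1$ spins adjacent to $i$. Then $\partial_jS_i$ equals $1$ if $r=0$, equals $1/2$ if $|r|=1$, and vanishes otherwise. For $k_i=1$ and $k_i=2$ it is a constant, equal to $1$ and $1/2$, respectively. For $k_i\geq3$ it is a nonconstant symmetric function of these $k_i-1$ spins, and so it depends on every one of them.

Eq.~(\ref{curl}) thus forces two neighbors to have equal degrees and, if the degree is at least three, to share all their other neighbors. A connected graph with this property is a ring or is complete. Conversely, $S_i=\partial_i|M|$ on a complete graph, and $S_i=\partial_i\sum_j\sigma_j\sigma_{j+1}/2$ on a ring, which gives the two known solutions.

Hence \emph{the MV model on a connected graph obeys detailed balance if and only if the graph is complete or is a ring}. In particular, the preceding results describe nonequilibrium states on all connected graphs satisfying (\ref{pseudo}), apart from these two cases.

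\section{Summary}

We have extended the solution of the isotropic majority-vote model from complete graphs to all pseudorandom graphs of large degree, even though detailed balance is lost. The distribution of magnetization keeps a Boltzmann form, with $|M|$ smoothed over the scale $\ell$. It is asymptotically exact in total variation for $k\geq N^{3/5+\delta}$, and on the logarithmic scale whenever $k\to\infty$. It yields the critical noise and the quartic critical law of the mean-field Ising model. Deep in the ordered phase, the complete-graph formula holds for entire configurations down to logarithmic degrees.

All of these results are analytical, and no simulations were performed. We do not claim that the exponents $3/5$ and $1/12$ are optimal. Our estimates do not cover $q>1/2$ or strongly heterogeneous networks, and they do not determine the critical behavior at bounded degree or on lattices.

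\end{document}
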